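\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pt}{\tilde{\mathcal P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Short proofs for finite-horizon Mean Field Games]
{On short proofs of uniqueness and non-uniqueness in finite-horizon Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Bardi and Fischer on uniqueness for Mean Field Games with a short horizon or other small data. One inequality for the heat equation, used three times, replaces both their energy estimates and their probabilistic bound on the density. The resulting smallness condition is explicit. Their construction of two solutions for every horizon is also justified, without differentiating the equation or invoking maximum principles for the gradient.
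\end{abstract}
\keywords{Mean Field Games, short horizon, uniqueness, multiple solutions, Duhamel formula}
\maketitle
\tableofcontents

\section{Introduction}

This note concerns the number of classical solutions of the Mean Field Game (MFG) system
\begin{equation}\label{mfg}
\left\{
\begin{array}{lll}
-v_t+H(Dv)=\frac12\sigma^2(x)\Delta v+F(x,m(t)) &\text{in } Q, & v(T,x)=G(x,m(T)),\\[2mm]
m_t-\dv(DH(Dv)\,m)=\frac12\Delta(\sigma^2(x)m) &\text{in } Q, & m(0,x)=\nu(x).
\end{array}\right.
\end{equation}
Here $Q:=(0,T)\times\R^d$, $v$ is the value function of a typical agent, and $m(t)$ is the probability density of the population at time $t$.

Bardi and Fischer \cite{BF} proved two complementary theorems on costs $F,G$ that need not be monotone. If $H$ is smooth and $F$, $DG$ are Lipschitz functions of the density in $L^2$, then the solution is unique for small $T$ \cite[Theorem 4.3]{BF}. If $H$ has a corner and the costs reward imitation, there can be two solutions for every $T$ \cite[Theorem 2.1]{BF}. We use the numbering of the arXiv version, and we prove both theorems with no additional hypotheses.

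The main simplification concerns the uniqueness theorem, treated in Section \ref{sec:uniq}. Its original proof rests on three separate estimates. Two are energy inequalities, for the differences of the gradients and of the densities, each closed by Gronwall's lemma. The third is an $L^\infty$ bound on $m$, derived in a long appendix from Girsanov's theorem, Brownian bridges and the law of their local time. We observe that all three concern an equation of the form
\[
u_t-\Delta u=\nabla J,\qquad |J|\le B|u|+f ,
\]
and follow from one fact: the gradient of the heat kernel belongs to $L^1(Q)$. The resulting proof has these features:

\noindent - its tools are Duhamel's formula, Young's inequality for convolutions and a geometric series;

\noindent - it needs no stochastic analysis, energy identity or linearization of $H$, and no uniqueness theorem for either equation taken alone;

\noindent - it gives one explicit condition, \eqref{small}, that covers small $T$, small $D^2H$ and weak coupling, and it shows that one hypothesis is redundant when the gradients are bounded (Remark \ref{rem:weak}).

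Section \ref{sec:mult} treats the non-uniqueness theorem, whose original proof is already short. We keep the ansatz of \cite{BF} and simplify its only nontrivial step, the strict sign of $v_x$. In \cite{BF} one differentiates the equation and applies a comparison principle on $\R$ and the strong maximum principle. Here the sign is read from the difference of two trajectories. The Appendix records the linear theory needed to write the ansatz for a merely Lipschitz $\sigma$, which \cite{BF} takes as standard. It plays no role in Section \ref{sec:uniq}.

We close with some comments on earlier work. MFGs were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. The plan of combining a backward estimate for $Dv$ with a forward estimate for $m$ is due to Lions \cite{L}, as reported in \cite{BF}, and we follow it. The closest later proof that we know is by Bardi and Cirant \cite{BC}, for Neumann problems in bounded domains. It retains the two energy estimates, and bounds $m$ by a third argument that uses duality with the heat equation and the Sobolev inequality. Duhamel's formula was used to construct solutions of MFGs by Ambrose \cite{Amb} and by Cirant and Tonon \cite[Appendix A]{CT}; see \cite{CGM} for another contraction argument. Those results concern more regular data on the torus and give uniqueness within a ball of a function space. The ingredients of Lemma \ref{lem:heat} are classical. In particular, the exponential weight is Bielecki's device, and Ani\c{t}a \cite{An} applies it to the mild form of a Fokker--Planck equation in Lebesgue spaces. Our contribution is to reduce the whole theorem to this one lemma. The exponential formula in Lemma \ref{lem:order} is the usual way to show that one-dimensional trajectories do not meet, and a pathwise comparison, without strict derivative bounds, already appears in \cite[Section 3]{BF}. A recent explicit example on the torus that displays both regimes is in \cite{AM}.

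\section{Uniqueness for short horizon and small data}\label{sec:uniq}

As in \cite[Section 4.2]{BF}, let $d\ge1$ and $\frac12\sigma^2\equiv1$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\Pt(\R^d)$ for the set of bounded probability densities. The costs satisfy, for all $\mu,\bar\mu\in\Pt(\R^d)$,
\begin{equation}\label{lip}
\|F(\cdot,\mu)-F(\cdot,\bar\mu)\|_2^2\le L_F\|\mu-\bar\mu\|_2^2,\qquad
\|DG(\cdot,\mu)-DG(\cdot,\bar\mu)\|_2^2\le L_G\|\mu-\bar\mu\|_2^2 .
\end{equation}
We use only the following properties of a classical solution: $v\in C^{1,2}(Q)\cap C(\overline Q)$, $m$ is a weakly continuous path of probability densities on $[0,T]$, and \eqref{mfg} holds, with the second equation in the sense of distributions. No uniform bound on $m$ is assumed.

\begin{thm}[{\cite[Theorem 4.3]{BF}}, with an explicit threshold]\label{thm:uniq}
Let $H\in C^2(\R^d)$, $\nu\in\Pt(\R^d)$, and let \eqref{lip} hold. Let $(v_1,m_1)$, $(v_2,m_2)$ be classical solutions of \eqref{mfg} with $D(v_1-v_2)\in L^2(Q)$. Assume one of the following:

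\noindent (i) $|DH|\le C_H$ and $|D^2H|\le\bar C_H$ on $\R^d$;

\noindent (ii) $|Dv_1|,|Dv_2|\le K$, in which case $C_H$, $\bar C_H$ denote the maxima of $|DH|$, $|D^2H|$ on $\{|p|\le K\}$.

\noindent Set $\tau:=\sqrt{2dT}$ and $\kappa:=2\exp(2\pi d\,C_H^2T)$. Then the two solutions coincide provided that
\begin{equation}\label{small}
\Theta:=\kappa^3\,\tau\,\bar C_H\,\|\nu\|_\infty\big(\sqrt{L_G}+\tau\sqrt{L_F}\big)<1 .
\end{equation}
In particular they coincide for $T<\bar T$, where $\bar T>0$ depends only on $d,L_F,L_G,\|\nu\|_\infty,C_H,\bar C_H$. For any given $T$, they coincide if $\bar C_H$ is small enough, or if $L_F$ and $L_G$ are.
\end{thm}

\subsection{An estimate for the heat equation}

For a function $u$ on $Q$ put
\[
[u]_p:=\esssup_{0<t<T}\|u(t)\|_p .
\]
The symbol $\nabla J$ stands for $\dv J$ if $J$ is a vector field, and for $DJ$ if $J$ is a scalar. In the next lemma the exponent $q$ is unrelated to $p$, so the finiteness of $[u]_p$ is part of the conclusion.

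\begin{lem}\label{lem:heat}
Let $p,q\in[1,\infty]$ and $B\ge0$. Let $u\in L^q(Q)$ be continuous from $[0,T]$ to $\mathcal D'(\R^d)$ and satisfy
\[
u_t-\Delta u=\nabla J\ \text{ in }\mathcal D'(Q),\qquad |J|\le B|u|+f,
\]
where $f\ge0$, $[f]_p<\infty$ and $u(0)\in L^p(\R^d)$. Then
\[
[u]_p\le 2e^{2\pi dB^2T}\big(\|u(0)\|_p+\sqrt{2dT}\,[f]_p\big).
\]
\end{lem}

\begin{proof}
We may assume $B>0$. Let $\Gamma(t,x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $k:=|D\Gamma|=\frac{|x|}{2t}\Gamma$. Since $\int|x|^2\Gamma\,dx=2dt$, we have $\|k(t)\|_1\le\sqrt{d/(2t)}$. Hence, with $\lambda:=2\pi dB^2$,
\begin{equation}\label{kernel}
\|k\|_{L^1(Q)}\le\sqrt{2dT},\qquad
\|Be^{-\lambda t}k\|_{L^1(Q)}\le B\sqrt{\frac{\pi d}{2\lambda}}=\frac12 .
\end{equation}

The function $u$ satisfies Duhamel's formula
\[
u(t)=\Gamma(t)*u(0)+\int_0^t\nabla\big(\Gamma(t-s)*J(s)\big)\,ds .
\]
Indeed, take $\phi,\zeta\in C_c^\infty(\R^d)$ with $\zeta=1$ near $0$, put $\psi(s):=\Gamma(t-s)*\phi$, and test the equation on $(0,t)$ with $\zeta(x/R)\psi(s,x)$. One may let $R\to\infty$ because $\psi$ and its derivatives decay rapidly in $x$, uniformly in $s$, while $u$, $J$ and $u(0)$ are integrable against $(1+|x|)^{-d-1}$. As $\psi_s+\Delta\psi=0$, the limit is the formula tested with $\phi$.

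Denote by $\star$ the space-time convolution of functions extended by zero outside $Q$. The formula gives, a.e.\ in $Q$,
\[
|u|\le h+Bk\star|u|,\qquad h:=\Gamma*|u(0)|+k\star f ,
\]
and $[h]_p\le\|u(0)\|_p+\sqrt{2dT}\,[f]_p$ by Young's inequality and \eqref{kernel}. Therefore $U:=e^{-\lambda t}|u|$ satisfies $U\le h+\mathcal KU$, where $\mathcal Kg:=(Be^{-\lambda t}k)\star g$. The operator $\mathcal K$ preserves order, so
\[
U\le h+\mathcal Kh+\dots+\mathcal K^{n-1}h+\mathcal K^nU\qquad\text{for all } n .
\]
By \eqref{kernel}, $\mathcal K$ has norm at most $1/2$ both in $L^q(Q)$ and for $[\,\cdot\,]_p$. The first bound gives $\mathcal K^nU\to0$ in $L^q(Q)$, whence $U\le\sum_{j\ge0}\mathcal K^jh$ a.e. The second then gives $[U]_p\le2[h]_p$.
\end{proof}

\subsection{Proof of the uniqueness theorem}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Put $v:=v_1-v_2$, $w:=Dv$ and $m:=m_1-m_2$. In both cases (i) and (ii),
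\begin{equation}\label{Hlip}
|H(Dv_1)-H(Dv_2)|\le C_H|w|,\qquad |DH(Dv_i)|\le C_H,\qquad |DH(Dv_1)-DH(Dv_2)|\le\bar C_H|w| .
\end{equation}
We apply Lemma \ref{lem:heat} three times, always with $B=C_H$.

\smallskip
\noindent{\em Step 1.} Take $u=m_i\in L^1(Q)$, $J=DH(Dv_i)m_i$, $f=0$ and $p=\infty$. This gives
\begin{equation}\label{one}
[m_i]_\infty\le\kappa\|\nu\|_\infty .
\end{equation}
Since $\|m_i(t)\|_2^2\le\|m_i(t)\|_\infty$, it follows that $[m]_2<\infty$. By weak continuity, $\|m(t)\|_2\le[m]_2$ for every $t\in[0,T]$, including $t=T$.

\smallskip
\noindent{\em Step 2.} The difference of the first equations is
\begin{equation}\label{veq}
-v_t-\Delta v=J:=F(x,m_1(t))-F(x,m_2(t))-H(Dv_1)+H(Dv_2),
\end{equation}
so $-w_t-\Delta w=DJ$ in distributions. Moreover $w\in L^2(Q)$, and $w$ is continuous from $[0,T]$ to $\mathcal D'(\R^d)$ because $v\in C(\overline Q)$. Reverse time and take $u=w$, $f=|F(\cdot,m_1)-F(\cdot,m_2)|$ and $p=2$. By \eqref{lip}, $\|w(T)\|_2\le\sqrt{L_G}\,[m]_2$ and $[f]_2\le\sqrt{L_F}\,[m]_2$. Hence
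\begin{equation}\label{two}
[w]_2\le\kappa\big(\sqrt{L_G}+\tau\sqrt{L_F}\big)[m]_2 .
\end{equation}

\smallskip
\noindent{\em Step 3.} The difference of the second equations is
\[
m_t-\Delta m=\dv\Big(DH(Dv_1)\,m+\big(DH(Dv_1)-DH(Dv_2)\big)m_2\Big),\qquad m(0)=0 .
\]
Take $u=m\in L^1(Q)$, $f=\bar C_H\,m_2|w|$ and $p=2$. By \eqref{one} and \eqref{two},
\[
[m]_2\le\kappa\tau\bar C_H\,[m_2]_\infty[w]_2\le\Theta\,[m]_2 .
\]
If $\Theta<1$, then $m=0$, and $w=0$ by \eqref{two}. Now \eqref{veq} reads $v_t=0$, and $v(T)=0$, so $v=0$. The last assertions of the theorem are clear from the form of $\Theta$.
\end{proof}

\begin{rem}\label{rem:weak}
The hypothesis $D(v_1-v_2)\in L^2(Q)$ served only to provide an exponent $q$ in Step 2, and any $q\in[1,\infty]$ would do. It can therefore be dropped in case (ii). The regularity of $H$ entered only through \eqref{Hlip}, so Lipschitz bounds on $DH$ can replace the bounds on $D^2H$ with no change in the proof.
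\end{rem}

\begin{ex}
The last remark of \cite[Section 4.2]{BF} suggests that the regularity of $DH$ cannot be dispensed with, but the examples there violate other hypotheses as well. Here is one that does not. Let $d=1$, $H(p)=|p|$, $F=0$, $\nu=\Gamma(1,\cdot)$ and
\[
G(x,\mu)=-\arctan(x)\int_{-1}^1y\,\mu(y)\,dy ,
\]
so that \eqref{lip} holds with $L_F=0$ and $L_G=\pi/3$. For any $T>0$ the number $c:=\int_{-1}^1y\,\Gamma(1+T,y-T)\,dy$ is positive. Set
\[
m_\pm(t,x):=\Gamma(1+t,x\mp t),\qquad
v_\pm(t,x):=\mp c\,\big(\Gamma(T-t)*\arctan\big)\big(x\pm(T-t)\big).
\]
Then $(v_+)_x<0<(v_-)_x$, and substitution shows that both pairs solve \eqref{mfg}. Both gradients belong to $L^2(Q)\cap L^\infty(Q)$.
\end{ex}

\section{Multiple solutions for every horizon}\label{sec:mult}

In this section $d=1$ and
\begin{equation}\label{sigma}
\sigma\text{ is Lipschitz with constant } L,\qquad \inf\sigma^2>0 .
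\end{equation}
Let $\Pt_1(\R)$ be the set of bounded probability densities with finite first moment, endowed with the Monge--Kantorovich distance $d_1$, and let $M(\mu)$ be the mean of $\mu$. We assume the following about $F,G:\R\times\Pt_1(\R)\to\R$.
\begin{description}
\item[(F1)] $F$ is $C^1$ in $x$, and $d_1$-continuous in $\mu$ locally uniformly in $x$. It is locally H\"older in $x$ and has polynomial growth in $x$, uniformly on sets where $M(\mu)$ is bounded.
\item[(G1)] Each $G(\cdot,\mu)$ is $C^1$ and has polynomial growth.
\item[(FG2)] $M(\mu)D_xF(x,\mu)\le0$ and $M(\mu)D_xG(x,\mu)\le0$ for all $x,\mu$. If $M(\mu)\ne0$, then $F(\cdot,\mu)$ and $G(\cdot,\mu)$ are not both constant.
\end{description}
These are the conditions of \cite[Section 2]{BF}, less the H\"older bound on $D_xF$.

\begin{thm}[{\cite[Theorem 2.1]{BF}}]\label{thm:mult}
Assume \eqref{sigma}, {\rm (F1), (G1), (FG2)}, and let $H(p)=\max\{-ap,-bp\}$ with $a<0<b$. For every $T>0$ and every $\nu\in\Pt_1(\R)$ with $M(\nu)=0$, system \eqref{mfg} has classical solutions $(v_1,m_1)$, $(v_2,m_2)$, with $m_i(t)\in\Pt_1(\R)$ positive for $t>0$, such that
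\[
(v_1)_x<0<(v_2)_x\ \text{ for } t<T,\qquad M(m_1(t))=bt,\qquad M(m_2(t))=at .
\]
\end{thm}

For a constant drift $\gamma$ and a Wiener process $W$, define
\[
X^x_t=x+\gamma t+\int_0^t\sigma(X^x_s)\,dW_s,\qquad P_th(x):=\E\,h(X^x_t).
\]
For $t>0$ the variable $X_t^x$ has moments of all orders and a positive density; see (I) and (II) in the Appendix.

\begin{lem}\label{lem:order}
Let $h\in C^1(\R)$ have polynomial growth and $h'\ge0$. Fix $t>0$ and $x\in\R$. Then
\[
r(y):=\frac{P_th(y)-P_th(x)}{y-x}\ge\inf h'\qquad\text{for all } y>x,
\]
and $\liminf_{y\downarrow x}r(y)>0$ unless $h$ is constant.
\end{lem}

\begin{proof}
The process $Z:=(X^y-X^x)/(y-x)$ solves $dZ=\theta Z\,dW$, $Z_0=1$. Here $\theta$ is the difference quotient of $\sigma$ between $X^x$ and $X^y$ (zero where they agree), so $|\theta|\le L$. Thus
\[
Z_t=\exp\Big(\int_0^t\theta\,dW-\frac12\int_0^t\theta^2ds\Big)>0,\qquad \E Z_t=1,\qquad \E Z_t^{-1}\le e^{L^2t}.
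\]
Let $A\ge\inf h'$ be the difference quotient of $h$ between $X^x_t$ and $X^y_t$. Then $r(y)=\E[AZ_t]\ge\inf h'$. By the Cauchy--Schwarz inequality we also have $r(y)\ge e^{-L^2t}(\E\sqrt A)^2$. Since $\E|X^y_t-X^x_t|=y-x$, the variable $A$ tends to $h'(X^x_t)$ in probability as $y\downarrow x$. Fatou's lemma gives $\liminf\E\sqrt A\ge\E\sqrt{h'(X_t^x)}$, which is positive if $h'\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Take $\gamma=b$ and let $m(t)$ be the density at time $t$ of the diffusion started with law $\nu$. Put $f(t,x):=F(x,m(t))$, $g(x):=G(x,m(T))$ and
\begin{equation}\label{FK}
v(t,\cdot):=P_{T-t}\,g+\int_t^TP_{s-t}f(s,\cdot)\,ds .
\end{equation}
By linear theory (Proposition \ref{prop:lin}) and (F1), (G1), $f$ is continuous and $(v,m)$ solves \eqref{mfg} for the linear Hamiltonian $-bp$. This agrees with $H$ on $\{p<0\}$, so it suffices to prove that $v_x<0$ for $t<T$.

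Since $M(m(s))=bs>0$ for $s>0$, condition (FG2) shows that $g$ and $f(s,\cdot)$ are nonincreasing. It also shows that $g$ or $f(T,\cdot)$ is nonconstant. In the second case $f(s,\cdot)$ is nonconstant for all $s$ near $T$, by continuity. Take difference quotients in \eqref{FK}, and apply Lemma \ref{lem:order} to $-g$ and to each $-f(s,\cdot)$. Fatou's lemma in $s$ gives $-v_x(t,x)>0$ for all $t<T$ and all $x$.

For $\gamma=a$ the means are negative and $g$, $f(s,\cdot)$ are nondecreasing. The same argument yields the solution with $v_x>0$.
\end{proof}

\begin{rem}
The variant \cite[Theorem 2.2]{BF} for smooth Hamiltonians follows as well. There $H(p)=\max\{-ap,-bp\}$ only for $|p|\ge\delta$, and $T\ge\varepsilon$, where $D_xG\le-\delta$ if $M(\mu)\ge\varepsilon b$ and $D_xG\ge\delta$ if $M(\mu)\le\varepsilon a$. The first inequality of Lemma \ref{lem:order}, used in \eqref{FK}, gives $(v_1)_x\le-\delta$ and $(v_2)_x\ge\delta$. So both gradients stay in the regions where $H$ is linear.
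\end{rem}

\appendix
\section{The linear equations}

We keep the notation of Section \ref{sec:mult} and assume, as we may, that $\sigma>0$. Set
\[
\mathcal L:=\tfrac12\sigma^2\partial_{xx}+\gamma\partial_x,\qquad
\ell(x):=\int_0^x\frac{2\gamma}{\sigma^2(y)}\,dy,\qquad \rho:=\sigma^{-2}e^{\ell}.
\]
Call $f(t,x)$ \emph{admissible} if it is continuous and, uniformly in $t$, locally H\"older and of polynomial growth in $x$. We use three classical facts.

\smallskip
\noindent(I) For each $n\ge1$, $\E\sup_{t\le T}|X^x_t|^n\le C(1+|x|^n)$, and $(t,x)\mapsto X_t^x$ is continuous in probability (see, e.g., \cite[Chapter 5]{KS}).

\smallskip
\noindent(II) For $t>0$ the law of $X^x_t$ is $p(t,x,y)\rho(y)\,dy$, where $p$ is positive, jointly continuous and symmetric in $(x,y)$. This holds for every regular one-dimensional diffusion and its speed measure \cite[Section 4.11]{IM}, \cite[Section II.1]{BS}.

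\smallskip
\noindent(III) On a bounded rectangle, the equation $-z_t-\mathcal Lz=f$ with $f$ admissible and with continuous terminal and lateral data has a solution that is $C^{1,2}$ inside and continuous up to those sides. See \cite{Fri}: the volume potentials of Chapter 1 reduce the problem to $f=0$, which is covered by Chapter 3.

\begin{prop}\label{prop:lin}
Assume \eqref{sigma}.

\noindent(a) Let $f$ be admissible and let $g$ be continuous with polynomial growth. Then \eqref{FK} is continuous on $[0,T]\times\R$, is $C^{1,2}$ for $t<T$, and solves $-v_t-\mathcal Lv=f$, $v(T)=g$.

\noindent(b) The diffusion started with law $\nu\in\Pt_1(\R)$ has densities $m(t)\in\Pt_1(\R)$, which are $d_1$-continuous in $t\ge0$ and have mean $M(\nu)+\gamma t$. For $t>0$, $m$ is positive and satisfies
\begin{equation}\label{FP}
m_t=\big(\tfrac12(\sigma^2m)_x-\gamma m\big)_x
\end{equation}
at every point, all the indicated derivatives being continuous.
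\end{prop}

\begin{proof}
(a) Extend $f$ to $t<0$ by $f(0,\cdot)$. The function $v$ is continuous by (I). By the Markov property, $v(t+s,X^x_s)+\int_0^sf(t+r,X^x_r)\,dr$ is a martingale. On any rectangle, let $z$ be the solution given by (III) with the boundary values of $v$. Optional stopping for this martingale and It\^o's formula for $z$ represent $v$ and $z$ by the same expectation at the exit time. Hence $v=z$.

(b) The assertions on the first moment, the mean and the $d_1$-continuity follow from (I) and the equation for $X$. By (II), $m=\rho u>0$ for $t>0$, where $u(t,\cdot):=P_th$ and $h:=\nu/\rho$.

Let $\Phi(x):=\int_0^x dy/\sigma(y)$. It\^o's formula, which is valid for functions with Lipschitz derivative, gives
\[
\Phi(X^y_t)-\Phi(y)=W_t+\int_0^t\Big(\frac\gamma\sigma-\frac{\sigma'}2\Big)(X^y_s)\,ds ,
\]
and the integrand is bounded. Also $|(\log\rho)'|\le C\Phi'$ a.e. Therefore $\rho(y)/\rho(X^y_t)\le e^{C(t+|W_t|)}$, and
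\[
P_t(h^n)\le C_T\,\rho^{-n}\qquad\text{for } t\le T,\ n=1,2 .
\]
The case $n=1$ says that $m$ is bounded. The case $n=2$ shows that $P_t(h\wedge j)\to u$ locally uniformly as $j\to\infty$, because $0\le h-h\wedge j\le h^2/j$. Each $P_t(h\wedge j)(y)$ is jointly continuous for $t>0$, by (II) and Scheff\'e's lemma, and hence so is $u$.

The argument of (a), with time reversed and $f=0$, now gives $u\in C^{1,2}$ and $u_t=\mathcal Lu$ for $t>0$. Finally $\frac12(\sigma^2m)_x-\gamma m=\frac12e^\ell u_x$, whose $x$-derivative is $\rho\,\mathcal Lu=m_t$.
\end{proof}

\begin{rem}
Since $m=\rho u$ with $0<u\in C^{1,2}$, the density $m$ is of class $C^{1,2}$ exactly when $\sigma\in C^2$. For a merely Lipschitz $\sigma$, the word ``classical'' in Theorem \ref{thm:mult} thus refers to the pointwise form \eqref{FP} of the second equation. The same applies to \cite{BF}, where $m$ is the same density.
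\end{rem}

\begin{thebibliography}{99}

\bibitem{Amb} D.~M. Ambrose, \emph{Strong solutions for time-dependent mean field games with non-separable Hamiltonians}, J. Math. Pures Appl. 113 (2018).

\bibitem{An} \c{S}.-L. Ani\c{t}a, \emph{A mean field game system and a related deterministic optimal control problem}, arXiv:2503.16220.

\bibitem{AM} Y. Averboukh, S. Mayorga, \emph{Mean field game value multifunction: dynamic programming principle}, arXiv:2611.34268.

\bibitem{BC} M. Bardi, M. Cirant, \emph{Uniqueness of solutions in Mean Field Games with several populations and Neumann conditions}, in: PDE Models for Multi-Agent Phenomena, Springer, 2018; arXiv:1709.02158.

\bibitem{BF} M. Bardi, M. Fischer, \emph{On non-uniqueness and uniqueness of solutions in finite-horizon Mean Field Games}, ESAIM Control Optim. Calc. Var. 25 (2019); arXiv:1707.00628.

\bibitem{BS} A.~N. Borodin, P. Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.

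\bibitem{CGM} M. Cirant, R. Gianni, P. Mannucci, \emph{Short time existence for a general backward-forward parabolic system arising from Mean-Field Games}, Dyn. Games Appl. 10 (2020); arXiv:1806.08138.

\bibitem{CT} M. Cirant, D. Tonon, \emph{Time-dependent focusing Mean-Field Games: the sub-critical case}, J. Dynam. Differential Equations 31 (2019); arXiv:1704.04014.

\bibitem{Fri} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{HMC} M. Huang, R.~P. Malham\'e, P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem{IM} K. It\^o, H.~P. McKean, \emph{Diffusion Processes and Their Sample Paths}, Springer, 1965.

\bibitem{KS} I. Karatzas, S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

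\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{L} P.-L. Lions, Lecture at the Coll\`ege de France, January 9, 2009.

\end{thebibliography}
\end{document}
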